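# Exact phase boundaries and tunneling law of the Bose-Hubbard ring with a segment of weak links

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ring traps with an adjustable barrier motivate the Bose-Hubbard model on a ring of $L$ sites in which $M$ consecutive links have a reduced hopping $J$. Simulations at $L=50$ suggested a compressible but non-superfluid "local Mott" phase. We prove that this phase survives in the thermodynamic limit and locate it exactly, at all couplings. For almost every chemical potential at which the rest of the ring is compressible, the superfluid density obeys $\ln\rho_s=-\gamma_JM+O(\ln^5L)$. Here $\gamma_J$ is the inverse correlation length of the homogeneous chain with hopping $J$, and it is positive exactly inside the Mott lobes of that chain. Outside the lobes we exclude exponential suppression, but we do not prove that $\rho_s$ has a positive limit.

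***Introduction.*** Ultracold atoms in optical lattices realize the Bose-Hubbard model [1], whose ground state is a Mott insulator (MI) or a superfluid (SF) according to the filling and the repulsion [2]. Series expansions give the Mott lobes accurately [3], and cluster expansions establish the insulator rigorously at small hopping [4]. In a trap, insulating and conducting domains coexist [5].

Toroidal condensates with a tunable weak link [6] allow the flow to be switched locally. Hettiarachchilage, Rousseau, Tam, Jarrell and Moreno [7] simulated a lattice version and found a local Mott (LM) phase between the MI and the SF. Their ring had five weak links. They could not decide whether the superflow is zero or merely small, and they left the thermodynamic limit open. The closest analytical result is the WKB estimate of Vishveshwara and Lannert [8] for the Josephson coupling through a Mott domain. It assumes mean-field theory and a smooth potential.

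In this letter we prove a two-sided tunneling law for the full quantum model with abrupt interfaces. It needs no small parameter and no cutoff on the occupation numbers. It establishes the LM phase, gives the exact rate at which the superflow is suppressed, and identifies the phase boundaries. The proof adapts alternating paths from monomer-dimer theory [9], the inequalities of Simon, Lieb and Griffiths [10,11], and the finite-size test of Duminil-Copin and Tassion [12].

***Model and method.*** We study

$$H=-\sum_x t_x\,(a_x^\dagger a_{x+1}+\text{H.c.})+\frac U2\sum_x n_x(n_x-1)-\mu N,\qquad U>0.\tag{1}$$

On the ring, $t_x=J>0$ on $M$ consecutive bonds and $t_x=t=1$ elsewhere. We assume $1\le M\le fL$ with a fixed $f<1$. As in Ref. [7], we take $\beta=L/t$ and use the winding-number formula [13]

$$\rho_s=\frac{L\langle W^2\rangle}{2t\beta}=\tfrac12\langle W^2\rangle .\tag{2}$$

A *system* is any ring or open chain of the form (1) with bounded positive hoppings and $\beta\ge1$. A *stretch* is a run of bonds with equal hopping. Throughout, $L$ is large, and the positive constants $C,c,K$ may depend on $U,J,f,\mu$.

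For space-time points $X,Y$, let $G(X,Y)$ be the imaginary-time-ordered amplitude to create a boson at $X$ and remove one at $Y$. At equal points, $G(X,X)=\langle n_x\rangle+1$. We also write $G(x,y;\tau)$, which is symmetric in $x,y$. Distances $|X-Y|$ are in the maximum norm, with time taken modulo $\beta$.

On a ring, $\tilde G(x,y;\tau)$ denotes the part of $G$ from world-line configurations whose total displacement is $y-x$ modulo $2L$. Thus $G(x,y;\tau)=\tilde G(x,y;\tau)+\tilde G(x,y+L;\tau)$. On an open chain, $\tilde G=G$ and $W=0$.

We need some a priori bounds for systems of $O(L)$ sites. They are uniform for bounded $\mu$. We have $H\ge cN^2/L-CN$ and $Z\ge1$, and the $N$-particle sector has dimension at most $2^{N+O(L)}$. By Hölder's inequality, the sectors $N>KL$ therefore contribute at most $e^{-\beta L}$ to a normalized trace with up to four insertions of $a$ or $a^\dagger$. Hence

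$$G\le CL,\qquad\text{four-point amplitudes}\le CL^2.\tag{3}$$

Next, following Ref. [14], multiply right and left hops by $e^{\pm\alpha}$, with $|\alpha|\le1$. The Hermitian part of the new Hamiltonian has hoppings $t_x\cosh\alpha$. By the Peierls-Bogoliubov inequality, its partition function is at most $Ze^{C\beta L\alpha^2}$. Schatten norms satisfy $\|e^A\|_p\le\|e^{(A+A^\dagger)/2}\|_p$ [15]. On the ring, $\alpha=\pm1/L$ then gives $\langle e^{\pm W}\rangle\le C$. So $\rho_s\le C$ and

$$P(W\ne0)\le 2\rho_s\le L^4P(W\neq0)+e^{-L^2/2}.\tag{4}$$

On an open chain the modification is a similarity transformation, which multiplies $G$ by $e^{\alpha(y-x)}$. Optimizing $\alpha$ gives

$$G(x,y;\tau)\le CL\exp\!\big[-c(x-y)^2/(\beta L)\big].\tag{5}$$

Our main tool is a representation by disjoint paths. Replace $e^{-\beta H}$ by $(D\Gamma)^{\beta/\epsilon}$, where $D=\prod_xq^{n_x(n_x-1)/2}$ and $q=e^{-\epsilon U}$. The operator $\Gamma$ is the second quantization of the one-particle matrix with diagonal entries $1+\epsilon\mu$ and hopping entries $\epsilon t_x$. Trotter's formula and the quadratic growth of the interaction allow the limit $\epsilon\to0$ at fixed size in all inequalities below.

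For $0<q<1$, the following entire function has order zero and only negative real zeros [16]. Therefore

$$\sum_{n\ge0}q^{n(n-1)/2}\frac{z^n}{n!}=\prod_{j\ge1}(1+r_jz),\qquad r_j>0.\tag{6}$$

The trace consists of permanents of the one-particle matrix, with a factor $q^{n(n-1)/2}/n!$ for each space-time cell. By Eq. (6), this factor is the sum of $r_{j_1}\cdots r_{j_n}$ over all $n$-element sets of labels.

Place vertices of weights $r_1,r_2,\dots$ in every cell. Join vertices in successive time slices by directed edges carrying the one-particle weights. Then $Z$ is the total weight of all finite collections of vertex-disjoint cycles. An inserted $a^\dagger$ is a *source*, where a path begins, and an inserted $a$ is a *sink*, where one ends.

Now split each vertex $v$ into $v^{\rm in}$ and $v^{\rm out}$, joined by an idle edge if $v$ is unoccupied. A configuration becomes a matching. Its only unmatched points are $v^{\rm in}$ at sources and $v^{\rm out}$ at sinks.

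Superpose two configurations $\omega,\omega'$. Traverse edges of $\omega$ from out to in, and edges of $\omega'$ from in to out. This produces directed alternating paths and cycles. To *switch* a path is to exchange its edges between the two copies. Where the two systems agree, switching preserves the product of the weights. It yields three inequalities.

**Lemma 1 (exit).** *Let two systems, with amplitudes $G,G'$ and possibly different $\beta$, agree in a space-time box $B\ni X$. Then*

$$\begin{aligned}G(X,Y)\le{}&\mathbf 1_{Y\in B}\,G'(X,Y)+\sum_{P\in\text{top, bottom}}G'(X,P)\,G(P,Y)\\&+\sum_{(u,v)}\int d\tau\,\big[t_{uv}\,G'(X,u_\tau)\,G(v_\tau,Y)+t'_{uv}\,G'(X,v_\tau)\,G(u_\tau,Y)\big].\end{aligned}\tag{7}$$

*Here $(u,v)$ runs over the bonds leaving $B$, with $u$ inside. The integral covers the height of $B$, and $u_\tau=(u,\tau)$.*

*Proof.* Let $\omega$ have a source at $X$ and a sink at $Y$, and let $\omega'$ have neither. Follow the alternating path from the source. If it reaches the sink without leaving $B$, switch it. This gives the first term.

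Otherwise, switch it up to the first edge that leaves $B$, and delete that edge. Suppose the edge belongs to $\omega$ and runs from $u$ to $v$. Then $\omega'$ now has source $X$ and sink $u$, while $\omega$ has source $v$ and sink $Y$. If the edge belongs to $\omega'$, it runs from $v$ to $u$, and the roles of $u$ and $v$ are exchanged.

The deleted edge has weight $\epsilon t_{uv}$ or $\epsilon t'_{uv}$ on a side. On the top or bottom, the edges from a cell have total weight $1+O(\epsilon)$. Retracing the path from $X$ inverts the map, so it is injective. ∎

**Lemma 2 (crossing).** *Let two systems of $O(L)$ sites at $\beta=L$ agree on the sites $a,\dots,b$. Take a family of configurations of the first system with net flux at least one through these sites. Allow it at most one source and one sink, both outside $[a,b]$, and let $w$ be its weight divided by $Z$. Then*

$$w\,P'(W=0)\le L^C\max\tilde G'(a',b';\tau),\tag{8}$$

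*where the maximum is over $a'\in\{a-1,a\}$, $b'\in\{b,b+1\}$ and $\tau$.*

*Proof.* Take $\omega$ in the family and $\omega'$ with $W=0$. In the slab $[a,b]\times[0,\beta)$ every point is matched in both copies. The net number of alternating paths entering on the left is the difference of the two fluxes. So some path enters on the left and leaves on the right.

Choose one by a fixed rule, switch its interior, and delete its entering and leaving edges. Then $\omega'$ gains a source at $a'$, a sink at $b'$, and displacement $b'-a'$. The copy $\omega$ gains a sink on the left and a source on the right. The new endpoints determine the path, so the map is injective. Summing over the two deleted edges gives a factor $C\beta^2$, and Eq. (3) bounds the new $\omega$. ∎

**Lemma 3 (gluing).** *Take the ring, or an open chain of $O(L)$ sites, with $\beta\ge L$. Put $\eta=P(W\text{ odd})+e^{-L^2}$. Let $X_0,\dots,X_k$ lie in distinct cells, except that $X_k$ may share the cell of $X_0$. If $0\le g_j\le\min\{1,\tilde G(X_{j-1},X_j)\}$, then*

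$$\tilde G(X_0,X_k)+\eta\ge L^{-Ck}g_1\cdots g_k.\tag{9}$$

*Proof.* Superpose configurations from $\tilde G(X,Q)$ and $\tilde G(Q,Y)$, and switch the path from $X$. It ends at the sink of the first copy or at the source of the second, both in the cell $Q$. Afterwards one copy carries $X$ and $Y$ and the other does not. Exactly one copy also carries a source-sink pair at $Q$, which is an insertion of $n_Q+1$.

That insertion costs at most a factor $CL$, up to the tail $e^{-L^2}$. The total displacement is conserved. If the copy without $X,Y$ has even winding, the other one therefore contributes to $\tilde G(X,Y)$. If its winding is odd, the pair has weight at most $L^C\eta$ by Eq. (3). Hence

$$\tilde G(X,Q)\,\tilde G(Q,Y)\le L^C\big[\tilde G(X,Y)+\eta\big].$$

Induction on $k$ gives Eq. (9). ∎

***Superfluid density and compressibility.*** Let $\omega_h(\mu)$ be the ground-state grand potential per site of the homogeneous chain with hopping $h$, and let $\nu_h=-\partial_\mu\omega_h$ be its density. Let $\mathcal M_h$ be the set of $\mu$ near which $\nu_h$ is constant. It is the union of the open Mott intervals, including the vacuum.

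The inverse correlation length $\gamma_h(\mu)\ge0$ is defined in Eq. (14). Lemmas 5 and 6 show that it is positive exactly on $\mathcal M_h$, where it is the spatial decay rate of the ground-state Green function.

For any system, let $\Omega(\mu)$ be the lowest eigenvalue of $H$. It is concave and piecewise linear, with integer slopes. The charge gap $\Delta$ is the distance from $\mu$ to its nearest kink.

**Theorem.** *Let $U,J>0$.*

*(a) If $M/L\to m$, the density of the ring tends to $m\nu_J+(1-m)\nu_t$ wherever $\nu_J$ and $\nu_t$ are continuous.*

*(b) For every $\mu$,*

$$\rho_s\le L^Ce^{-\gamma_JM}.\tag{10}$$

*If $\mu\in\mathcal M_J$, then $\nu_J$ is an integer. A site of the weak segment at distance $d$ from the nearer interface then has $|\langle n_x\rangle-\nu_J|\le L^Ce^{-cd}$.*

*(c) For every $\mu\notin\mathcal M_t$, the ring has $\Delta<(\ln^4L)/L$. For Lebesgue-almost every $\mu\notin\mathcal M_t$,*

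$$\rho_s\ge\exp\big(-\gamma_JM-C\ln^5L\big).\tag{11}$$

*Proof of (a).* In a system of $R$ sites, $\Omega\le0$ forces $\langle\sum_xn_x^2\rangle\le CR$ in the ground state. Adding or removing one bond therefore changes $\Omega$ by $O(\sqrt R)$. This near-additivity shows that $\omega_h$ exists. It also gives, for homogeneous chains or rings of $R$ sites and for our ring respectively,

$$\Omega_R=R\omega_h+O(\sqrt R),\qquad\Omega=M\omega_J+(L-M)\omega_t+O(\sqrt L).\tag{12}$$

There are only $e^{O(L)}$ states with $N\le KL$, so the free energy at $\beta=L$ is $\Omega+O(1)$. Concavity in $\mu$ gives convergence of its derivative. ∎

***Properties of the phases.*** We now study a homogeneous stretch in an arbitrary environment. If $\Delta>0$, the ground state is unique by the Perron-Frobenius theorem, and the sectors $N\pm1$ lie at least $\Delta$ higher. For $O(L)$ sites, the ground-state amplitude then obeys

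$$G(x,y;\tau)\le CLe^{-\Delta|\tau|}.\tag{13}$$

A *test* is a system together with a box $[-\ell,\ell]\times[-T,T]$ in which the hopping is $h$. Its value $\varphi$ is the sum of the boundary terms in Eq. (7). In that sum, $G'$ is the amplitude of the test system, $X$ is the center of the box, $t_{uv}=h$, and $G$ is replaced by 1. Limits of tests, such as ground states, are allowed. Define

$$\gamma_h=\max\Big\{0,\ \sup_{\rm tests}\frac{-\ln\varphi}{\ell+1}\Big\}.\tag{14}$$

Every test thus has $\varphi\ge e^{-\gamma_h(\ell+1)}$. Conversely, in any system of $O(L)$ sites with $\beta>2T$, applying Lemma 1 $k$ times gives

$$G(X,Y)\le CL\,\varphi^k,\tag{15}$$

provided the successive boxes stay inside a stretch of hopping $h$ and miss $Y$. In particular, suppose $\gamma_h>0$, $\beta$ is large, and $X$ is at distance $d$ from the ends of such a stretch. Then

$$G(X,Y)\le CLe^{-c\min(d,|X-Y|)}.\tag{16}$$

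The next lemma turns decay in time into decay in space, in the spirit of Ref. [17].

**Lemma 4.** *Take a system of $O(L)$ sites, at $\beta=L$ or in a unique ground state. Let it contain a stretch of hopping $h$ and length at least $cL$, centered at $z$. Suppose*

$$G(z,z;\tau)\le CL\exp\big(-|\tau|\ln^4L/L\big)\quad\text{for }|\tau|\le L/2.$$

*If $L$ is large, uniformly for bounded $\mu$, then $\gamma_h(\mu)>0$.*

*Proof.* Let $r$ be a quarter of the length of the stretch, and let $T=L/\ln^2L$. The spectral representation and the Cauchy-Schwarz inequality give $G(y,z;\tau)^2\le G(y,y;\tau)G(z,z;\tau)$. So for all $y$ and $T/2\le|\tau|\le L/2$,

$$G(y,z;\tau)\le L^Ce^{-c\ln^2L}.\tag{17}$$

Now let $|\tau|<T/2$ and $|y-z|\in\{r,r+1\}$. Apply Lemma 1 with $X=(y,0)$ and $Y=(z,\tau)$, in the box around $X$ of half-width $r/2$ and half-height $T$. As second system, take the open chain on these sites at inverse temperature $4T$. Equation (5) bounds the side terms by $L^Ce^{-c\ln^2L}$, and Eq. (17) bounds the top and bottom terms. So Eq. (17) holds at these points too.

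The system itself, with the box $[z-r,z+r]\times[-L/4,L/4]$, is therefore a test with $\varphi<1$. ∎

**Lemma 5.** *We have $\gamma_h(\mu)>0$ if and only if $\mu\in\mathcal M_h$. In that case $\nu_h$ is an integer, and there is a limiting amplitude $G_\infty$ with*

$$|G(X,Y)-G_\infty(X,Y)|\le L^Ce^{-cR}\quad\text{for }|X-Y|\le R/4.\tag{18}$$

*This holds in any system of $O(L)$ sites with $\beta\ge R$ whose hopping is $h$ on the $2R$ bonds around $X$.*

*Proof.* Suppose $\gamma_h(\mu)>0$. Some finite test has $\varphi<1$, and by continuity this persists on an interval $I$ around $\mu$. Compare two systems as in the statement by Lemma 1, in both directions, using a box of half-size $R/4$. By Eq. (16), their amplitudes differ by at most $L^Ce^{-cR}$. Applying this to homogeneous chains of doubling size and doubling $\beta$ gives $G_\infty$ and Eq. (18), uniformly on $I$.

The density $\nu=G_\infty(X,X)-1$ is thus continuous on $I$. Away from countably many kinks, the ground state of the homogeneous ring of $R$ sites has $N_R=R\nu+O(e^{-cR})$ particles. So $\nu=\lim(N_{R+1}-N_R)$ is an integer, and hence constant on $I$. It follows that $N_R=R\nu$ on $I$ for all large $R$, and that $\mu\in\mathcal M_h$.

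Conversely, let $\omega_h$ be linear near $\mu$. By Eq. (12), the concave function $\Omega_R$ of the homogeneous ring has only $O(\sqrt R)$ kinks in a smaller neighborhood. For large $R$, each fixed subinterval therefore contains a point with $\Delta\ge c/\sqrt R$. At that point $\gamma_h>0$, by Eq. (13) and Lemma 4.

Choose two such points $\mu_1<\mu<\mu_2$. By the first part, $N_R=R\nu_h$ at both of them for all large $R$. There is then no kink between them, so $\Delta$ is bounded below at $\mu$. Lemma 4 now applies at $\mu$ itself. ∎

**Lemma 6.** *Let $\mu\in\mathcal M_h$ and $g(x)=\sup_\tau G_\infty(0,x;\tau)$. Then $\gamma_h<\infty$, and for large $x$,*

$$g(x)\le x^Ce^{-\gamma_hx},\qquad\max\{g(x),g(x+1)\}\ge x^{-C}e^{-\gamma_hx}.\tag{19}$$

*On the homogeneous open chain $[-2L,2L]$ at $\beta=L$, the same bounds hold with $L^{\pm C}$ in place of $x^{\pm C}$. The first holds there for $x\le L+2$ and a source within a bounded distance of the center. The second holds for $x\le c_1L$, with some $c_1>0$.*

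*Proof.* Adding one world line to a closed configuration multiplies its weight by the free amplitude of the line and by $\exp(-U\int n\,d\tau)$, taken along the line. Use lines with $x$ right hops in time $x$. Jensen's inequality gives

$$g(x)\ge\frac{(hx)^x}{x!}\,e^{(\mu-U\nu_h)x}\ge e^{-Cx}.$$

Equations (16) and (18) give $G_\infty(X,Y)\le Ce^{-c|X-Y|}$. So the supremum defining $g(x)$ is attained at $|\tau|\le Cx$. Moreover, for $R=Kx$ with $K$ large, the error in Eq. (18) is negligible compared with $g(x)$ and $g(2x)$.

Work on a chain of that size, with $\beta=R$. Equation (15), applied to each test, gives

$$\gamma_h\le\liminf_{x\to\infty}\frac{-\ln g(x)}x<\infty .$$

Lemma 3 gives $g(x)^2\le x^Cg(2x)$. Iterating this inequality yields

$$\frac{-\ln g(2^kx)}{2^kx}\le\frac{-\ln g(x)+C\ln x}{x}.$$

Letting $k\to\infty$ proves the first bound in Eq. (19).

Now use $G_\infty$ as a test, with half-width $x$ and half-height $Kx$. Its top and bottom terms are negligible, so

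$$e^{-\gamma_h(x+1)}\le\varphi\le Cx\,[g(x)+g(x+1)]\le x^Ce^{-\gamma_hx}.$$

This proves the second bound, which transfers to $\beta=L$ by Eq. (18) when $x\le c_1L$.

For the first bound at $\beta=L$, use this test with half-width $\lfloor x/k\rfloor-1$. Fix the constant $k$ so large that the box fits in the time circle. Equation (15) with $k$ steps gives $L^Ce^{-\gamma_hx}$. For bounded $x$, Eq. (3) suffices. ∎

Outside the lobes, long distances can be covered at polynomial cost.

**Lemma 7.** *For almost every $\mu\notin\mathcal M_h$ there is an $\ell_0$ with the following property. If $\ell=2^k$ and $\ell_0\le\ell\le L/\ln^4L$, the homogeneous open chain $[-\ell,\ell]$ at $\beta=L$ has $\max_\tau G(0,\ell;\tau)\ge c/L$.*

*Proof.* In a bounded range of $\mu$, this chain has at most $C\ell$ kinks. The set where $\Delta<1/(\ell k^2)$ thus has measure at most $C/k^2$. By the Borel-Cantelli lemma, almost every $\mu$ avoids these sets for all large $k$. Then $\Delta L\ge c\ln^2L$.

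Use the ground state as a test, with the box $[-\ell,\ell]\times[-L/8,L/8]$. Since $\gamma_h=0$, we have $\varphi\ge1$. The top and bottom terms are negligible by Eq. (13). By reflection symmetry, the ground state therefore has $G(0,\ell;\tau)\ge c/L$ for some $|\tau|\le L/8$.

Finally, apply Lemma 1 to this ground state, with the same chain at $\beta=L$ as second system and the box $[-\ell,\ell]\times[-L/4,L/4]$. There are no side terms. The top and bottom terms are at most $L^Ce^{-\Delta L/8}$. ∎

***Superflow through the weak links.*** We can now finish the proof of the theorem.

*Proof of (b).* If $\gamma_J=0$, Eq. (10) follows from $\rho_s\le C$. Otherwise, apply Lemma 2 to the configurations of the ring with $W\ge1$. Take the weak segment as the slab, and the long open chain with hopping $J$ as the second system. Lemma 6 gives $P(W\ge1)\le L^Ce^{-\gamma_JM}$. Time reversal gives the same bound for $W\le-1$, and Eq. (4) yields Eq. (10). The local density follows from Eq. (18) with $X=Y$ and $R=d$. ∎

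*Proof of (c).* Let $z$ be the center of the strong segment. If $\Delta\ge(\ln^4L)/L$, then Eq. (13) and Lemma 4 give $\gamma_t>0$. By Lemma 5 this contradicts $\mu\notin\mathcal M_t$.

The same reasoning at $\beta=L$ shows that

$$G(z,z;\tau)\ge e^{-\ln^4L}\quad\text{for all }0<\tau<\beta.\tag{20}$$

Indeed, this function is log-convex on $(0,\beta)$ and at most $CL$. A single violation of Eq. (20) would therefore imply the hypothesis of Lemma 4.

If $P(W=0)<1/2$, then $\rho_s\ge1/4$ and we are done. Otherwise, we carry a boson around the ring in three kinds of steps.

*Short steps.* Add a line with one hop and duration $1/L$ to a configuration with $W=0$ and $N\le KL$. Its interaction factor is at least $e^{-UK}$. Hence $\tilde G(x,x+1;1/L)\ge c/L$ on every bond.

*Long steps.* Let $h\in\{J,t\}$. Take an open chain from Lemma 6 or 7, with a source and a sink at distance $\ell$ and amplitude at least $L^{-C}e^{-\gamma_h\ell}$. The flux between them is one. Apply Lemma 2 to the $\ell-1$ sites in between, with the ring as second system. These sites may be placed anywhere in the segment of hopping $h$. We obtain a step on the ring with $\tilde G\ge L^{-C}e^{-\gamma_h\ell}$, and at most two short steps bring its length to exactly $\ell$.

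Start at $(z,0)$ and move to the right. In a segment outside its lobes, use the dyadic lengths of Lemma 7, largest first. This takes $O(\ln^4L)$ long steps. If $\mu\in\mathcal M_J$, cross the weak segment in a bounded number of long steps from Lemma 6. Cover the bounded remainders with short steps. We arrive at $(z+L,\tau_*)$ for some $\tau_*\in[0,\beta)$. The product of the amplitudes is at least $\exp(-\gamma_JM-C\ln^5L)$.

*Closing the loop.* If $\tau_*\ne0$, the time delay must be undone, and the compressible segment makes this cheap. Put $\tau=(\beta-\tau_*)/2$. By Eq. (20), either $\tilde G(z,z;\tau)$ or $\tilde G(z,z+L;\tau)$ is at least $\frac12e^{-\ln^4L}$. Take that step twice. The time returns to zero modulo $\beta$, and the displacement is unchanged modulo $2L$.

The first and last points now lie in the same cell, with displacement $L$ modulo $2L$. So

$$\tilde G(X_0,X_k)=\big\langle(n_z+1)\mathbf 1_{W\text{ odd}}\big\rangle\le CL\,\eta .$$

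Lemma 3 with $k=O(\ln^4L)$ gives $\eta\ge\exp(-\gamma_JM-C\ln^5L)$. The term $e^{-L^2}$ in $\eta$ is negligible, and $2\rho_s\ge P(W\text{ odd})$. This proves Eq. (11). ∎

***Ground state phase diagram.*** Let $M/L\to m\in(0,1)$. Both $\nu_J$ and $\nu_t$ are nondecreasing, so the density of the ring is locally constant only where both are. The proof never used $J<t$, so the two segments may also exchange roles. The result is as follows.

| Range of $\mu$ | Phase | Density | Superfluid density |
|---|---|---|---|
| $\mathcal M_J\cap\mathcal M_t$ | MI | constant | exponentially small |
| $\mathcal M_J\setminus\mathcal M_t$ | LM | increasing | $\exp[-\gamma_JM+O(\ln^5L)]$ |
| $\mathcal M_t\setminus\mathcal M_J$ | LM, roles exchanged | increasing | $\exp[-\gamma_t(L-M)+O(\ln^5L)]$ |
| outside both | SF region of Ref. [7] | increasing | at least $\exp(-C\ln^5L)$ |

The upper bounds hold for every $\mu$ and the lower bounds for almost every $\mu$. The boundaries are exactly the lobe edges of the two homogeneous chains, whatever the fraction $m$. For $J<t$, the third row can occur only where a lobe is reentrant, as series expansions find near the tip [3].

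It remains to show that the LM region is nonempty at finite filling. Take an isolated site as a test, with $T\to\infty$ and $(n-1)U<\mu<nU$. Its value is

$$\varphi=2h\left[\frac{n+1}{nU-\mu}+\frac n{\mu-(n-1)U}\right].\tag{21}$$

Wherever $\varphi<1$, which is the mean-field condition [2], we have $\mu\in\mathcal M_h$ and $\gamma_h\ge-\ln\varphi$.

For the opposite direction, split $H$ into bonds as in Anderson's bound [18]. The energy per site at density $n$ is at least $Un(n-1)/2-\varepsilon_n$, where $-\varepsilon_n$ is the lowest eigenvalue of

$$-h(a_1^\dagger a_2+\text{H.c.})+\tfrac U4\big[(n_1-n)^2+(n_2-n)^2\big].$$

Compare this with the product state built from $\sqrt{1-\delta}\,|n\rangle+\sqrt\delta\,|n+1\rangle$. Put $A=2(n+1)h$ and $y=\mu-nU$, with $|y|<A$. At the best $\delta$, its grand potential per site lies below those of $|n\rangle$ and $|n+1\rangle$ by $(A+y)^2/4A$ and $(A-y)^2/4A$. By convexity of the energy in the density, $n<\nu_h<n+1$ whenever

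$$\frac{(A+y)^2}{4A}>\varepsilon_n\qquad\text{and}\qquad\frac{(A-y)^2}{4A}>\varepsilon_{n+1}.\tag{22}$$

By Lemma 5, such a $\mu$ lies outside $\mathcal M_h$.

Since $\varepsilon_n=O(h^2/U)$, Eqs. (21) and (22) place the lobe edges at $nU\pm2(n+1)h+O(U^{-1/2})$ for fixed $n\ge1$ and $h$. For every $J<t$ and large $U$, the LM phase therefore fills the windows

$$2(n+1)J<|\mu-nU|<2(n+1)t,$$

up to errors $O(U^{-1/2})$. This explains the nearly linear dependence of the boundary on $J$ seen in Ref. [7].

The bounds also cover the simulated couplings $U=20$, $t=1$, $J=0.2$. For $h=1$, the two-site sectors with two and four particles give $\varepsilon_1=\sqrt{29}-5<0.39$ and $\varepsilon_2<1.1$; the other sectors are nonnegative. So Eq. (22) holds with $n=1$ for $18.5\le\mu\le19.18$. On the same interval, Eq. (21) with $h=0.2$ gives $\varphi<0.997$. The whole interval is thus local Mott, and the phase extends beyond the value $\mu\approx19.1$ estimated at $L=50$.

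***Conclusion.*** The local Mott phase exists in the thermodynamic limit. It is gapless and compressible, and the density is pinned to an integer inside the weak segment. Its superflow is nonzero at finite size and decays with the exact exponent $\gamma_JM$. By Eq. (10), a number of weak links of order $\ln L$ already drives $\rho_s$ to zero. For an atomtronic switch, this fixes both the switching point and the leakage exponent in terms of the homogeneous chain.

Two limitations remain. The lower bound excludes a set of chemical potentials of measure zero. Outside the lobes, it rules out exponential suppression but does not show that $\rho_s$ stays of order one. That would require a proof that backscattering at the interfaces does not grow at long distances, as Luttinger-liquid theory predicts for these bosons [19].
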